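\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{The index of an R-matrix\\ and the existence of the R-trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rational index is attached to every solution of the Yang-Baxter
equation. It is computed from the braid group representations, is
constant under deformations, and is maximal exactly for
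skew-invertible solutions. A Hecke symmetry of the $GL(m|n)$ type is
shown to be skew-invertible if and only if its Poincar\'e series is
reciprocal.
\end{abstract}

\section{Introduction}

An ordinary matrix always has a trace. The quantum counterpart of
this operation, the R-trace, is defined only when the R-matrix $R$
is {\it skew-invertible} (also called closed or rigid), that is, when
its partial transpose $R^\flat$ satisfies
\begin{equation}\label{det}
\det R^\flat\neq 0 .
\end{equation}
The standard constructions of Hopf algebras and link invariants from
$R$ rest on this condition. The Cayley-Hamilton theorem of Gurevich,
Pyatov and Saponov \cite{GPS1} for a quantum matrix algebra
${\cal M}(R,F)$ assumes it for each of $R$, $F$ and $F^{-1}R^{-1}F$.

Which R-matrices satisfy (\ref{det})? The question has been studied
mainly for Hecke symmetries. The exterior algebra of such a symmetry
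has the Poincar\'e series \cite{H,D}
\begin{equation}\label{P}
P(t)=\frac{\prod_{i=1}^m(1+x_it)}{\prod_{j=1}^n(1-y_jt)},
\qquad x_i>0,\quad y_j>0 .
\end{equation}
For $n=0$, skew-invertibility is equivalent to reciprocity of the
polynomial $P$. This is due to Lyubashenko for $q=1$ (see the account
in \cite{H}) and to Gurevich \cite{G} for generic $q$. For arbitrary
$m$ and $n$, Dung and Hai \cite{DH} showed that reciprocity is
necessary. We prove that it is also sufficient, and we deduce this
from a criterion valid for all R-matrices.

Let $R$ be an invertible solution of $R_1R_2R_1=R_2R_1R_2$ on a
complex space $V$ of dimension $N$. Form the $k\times k$ block matrix
\begin{equation}\label{G}
G_k=\bigl\|\,R_{j-1}R_{j-2}\cdots R_i\,\bigr\|,\qquad
1\le i\le k\le j\le 2k-1 .
\end{equation}
Here $i$ numbers the rows, $j$ numbers the columns, the blocks act on
$V^{\ot(2k-1)}$, and an empty product is the identity. The main result
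is the following.

\medskip
{\bf Theorem.} {\it For every R-matrix the limit
$$
\ind R=\lim_{k\to\infty}\frac{\rk G_k}{N^{2k-1}}
$$
exists and has the following properties.
\begin{itemize}
\item[i)] It is a rational number between $1$ and $N^2$. It equals
$N^2$ if and only if $R$ is skew-invertible.
\item[ii)] It is constant on each connected component of the variety
of R-matrices on $V$.
\item[iii)] If $R$ is a Hecke symmetry with $q$ not a root of unity
(or $q^2=1$) and with the Poincar\'e series (\ref{P}), then
$$
\ind R=\Bigl(\sum_i x_i+\sum_j y_j\Bigr)
\Bigl(\sum_i x_i^{-1}+\sum_j y_j^{-1}\Bigr).
$$
\end{itemize}}

Condition (\ref{det}) looks like a general position requirement that
should fail on a hypersurface. By the theorem, on a connected family of
R-matrices $\det R^\flat$ vanishes either everywhere or nowhere. Also,
two R-matrices with isomorphic representations of all braid groups are
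skew-invertible simultaneously; this equivalence relation is studied
in \cite{LPW,MR}. The Yang-Baxter equation is essential here. For
$N>1$ the operator ${\rm flip}+u\,{\rm Id}$ stays invertible but loses
skew-invertibility at $u=-1/N$.

The proof has further consequences. It gives an explicit lower bound
for a nonzero $|\det R^\flat|$, which forces the partial transpose of
a skew-invertible unitary R-matrix to be unitary. It gives inequalities
for the Poincar\'e series of all Hecke symmetries. It also reduces all
the skew-invertibility assumptions of \cite{GPS1} to the numerical
condition $\prod x_i=\prod y_j=1$. We do not classify Hecke
symmetries, and we do not decide which reciprocal series (\ref{P})
occur.

Some of the ideas have precedents. Limits of normalized ranks go back
to von Neumann's continuous rings. The word ``index'' is chosen by
analogy with the Jones index of the subfactors that Conti and Lechner
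\cite{CL} attach to unitary R-matrices. Etingof and Penneys \cite{EP}
derive rigidity from a bound on growth, in the setting of semisimple
braided categories.

Section \ref{s:facts} fixes notation and lists the published results
that we use. In section \ref{s:dual} we introduce the dual dimension
of an R-matrix and prove part i). Parts ii) and iii) are proved in
sections \ref{s:def} and \ref{s:hecke}.

\section{Some facts on R-matrices}\label{s:facts}

\subsection{Partial transposition}

The ground field $\Bbb K$ is arbitrary unless stated otherwise. Let $V$
have a basis $v_1,\dots,v_N$, $N\ge1$, with the dual basis
$v^1,\dots,v^N$. We write $V^k$ for $V^{\ot k}$ and $1$ for identity
maps. An {\it R-matrix} is an invertible operator
$R(v_i\ot v_j)=\sum R_{ij}^{kl}\,v_k\ot v_l$ such that
$R_1R_2R_1=R_2R_1R_2$, where $R_i$ acts in the tensor factors $i$ and
$i+1$. Put
$$
\ev:V\ot V^*\to{\Bbb K},\quad v\ot\xi\mapsto\xi(v),\qquad
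\coev:{\Bbb K}\to V^*\ot V,\quad 1\mapsto\sum_i v^i\ot v_i .
$$
The partial transpose $R^\flat:V\ot V^*\to V^*\ot V$ is
\begin{equation}\label{flat}
R^\flat=(1\ot1\ot\ev)(1\ot R\ot1)(\coev\ot1\ot1),\qquad
R^\flat(v_j\ot v^l)=\sum_{i,k}R_{ij}^{kl}\,v^i\ot v_k .
\end{equation}
Comparison of matrix elements gives
\begin{equation}\label{slide}
(R^\flat\ot1)(1\ot\coev)=(1\ot R)(\coev\ot1),\qquad
(\ev\ot1)(1\ot R^\flat)=(1\ot\ev)(R\ot1).
\end{equation}

The R-matrix is {\it skew-invertible} if $R^\flat$ is invertible. In
this case the matrix $D$ of the R-trace is determined by
\begin{equation}\label{D}
(R^\flat)^{-1}\coev(1)=\sum_{a,b}D_b^a\,v_a\ot v^b,\qquad
\mbox{that is,}\qquad \sum_{a,b}R_{ia}^{kb}D_b^a=\delta_i^k .
\end{equation}
One calls $R$ {\it strictly} skew-invertible if $D$ is invertible too.
A pair of R-matrices $\{R,F\}$ is {\it compatible} if
\begin{equation}\label{comp}
R_1F_2F_1=F_2F_1R_2,\qquad R_2F_1F_2=F_1F_2R_1 .
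\end{equation}
These definitions agree with those of \cite{GPS1}. The pairs $\{R,R\}$
and $\{R,R^{-1}\}$ are always compatible.

\subsection{Hecke symmetries and their Poincar\'e series}\label{s:P}

Let ${\Bbb K}={\Bbb C}$, and let $q\ne0$ either satisfy $q^2=1$ or not
be a root of unity. A {\it Hecke symmetry} is an R-matrix with
$(R-q)(R+q^{-1})=0$. Skew-invertibility is not part of the definition.
The semisimple Hecke algebra ${\cal H}_d(q)$ acts on $V^d$. The
exterior algebra of $R$ is the quotient of the tensor algebra by the
ideal generated by the $q$-eigenspace of $R$. We need four known facts.

\begin{enumerate}
\item The Poincar\'e series of the exterior algebra has the form
(\ref{P}), and its numerator and denominator have integer coefficients
(\cite{H,D}, see also \cite[Proposition 1]{GPS2}). One says that $R$
is of the $GL(m|n)$ type. Note that $N=\sum x_i+\sum y_j$.

\item The multiplicity in $V^d$ of the simple ${\cal H}_d(q)$-module
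labelled by $\lambda\vdash d$ is the hook Schur function
$s_\lambda(x|y)$ \cite{H}. This is the image of the Schur function
$s_\lambda$ under the specialization $\sum e_kt^k\mapsto P(t)$. It is a
homogeneous polynomial of degree $d$ in $x,y$ with non-negative
coefficients, and it is nonzero exactly when $\lambda_{m+1}\le n$
\cite{BR}.

\item Let $\Lambda(r,s)=((n+1)^r,n^{m-r},s)$, where $0\le r\le m$ and
$0\le s\le n$. These partitions label the coefficients of the
Cayley-Hamilton identity of \cite{GPS1}. By the factorization formula
of \cite{BR},
\begin{equation}\label{BR}
s_{\Lambda(r,s)}(x|y)=e_r(x)\,e_s(y)\prod_{i,j}(x_i+y_j),
\end{equation}
where the $e_r$ are the elementary symmetric polynomials.

\item If $R$ is skew-invertible, then $P$ is {\it reciprocal}
\cite{DH}: $e_r(x)=e_{m-r}(x)$ and $e_s(y)=e_{n-s}(y)$ for all $r,s$.
\end{enumerate}

\section{Dual dimension of an R-matrix}\label{s:dual}

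\subsection{Crossed spaces and their stable rank}

A {\it crossed space} is a finite-dimensional space $X$ with an
arbitrary linear map $c_X:V\ot X\to X\ot V$. A morphism is a linear map
$f:X\to Y$ with $(f\ot1)c_X=c_Y(1\ot f)$. Kernels, images, quotients and
direct sums are formed in the evident way. The tensor product carries
the map $c_{X\ot Y}=(1\ot c_Y)(c_X\ot1)$, and $c_{\Bbb K}$ is the
identity.

We call $X$ {\it regular} if $c_X$ is invertible. Sums and tensor
products of regular spaces are regular. So are their crossed subspaces
and quotients, because the source and the target of $c_X$ have equal
dimensions.

Let $c_X^{(k)}:V^k\ot X\to X\ot V^k$ be the composition of $k$ copies
of $c_X$. Then
\begin{equation}\label{iter}
c_X^{(k+l)}=(c_X^{(k)}\ot1)(1\ot c_X^{(l)}),\qquad
c_{X\ot Y}^{(k)}=(1\ot c_Y^{(k)})(c_X^{(k)}\ot1).
\end{equation}
By the first formula, $N^{-k}\rk c_X^{(k)}$ does not increase with $k$.
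Its limit $r(X)$ will be called the {\it stable rank} of $X$.

\begin{lemma}\label{l:add}
a) One has $0\le r(X)\le\dim X$, and $r(X)=\dim X$ exactly when $X$ is
regular.

b) If $Y$ is regular, then $r(X\ot Y)=r(Y\ot X)=r(X)\dim Y$.

c) If $X'\subset X$ is a crossed subspace, then $r(X)=r(X')+r(X/X')$.
\end{lemma}

\begin{proof}
Part a) follows from monotonicity, and part b) from (\ref{iter}). For
part c) put $X''=X/X'$. The map $c_X^{(k)}$ is block triangular, so its
rank is at least $\rk c_{X'}^{(k)}+\rk c_{X''}^{(k)}$.

For the opposite bound write
$c_X^{(2k)}=(c_X^{(k)}\ot1)(1\ot c_X^{(k)})$. The right factor sends a
subspace of codimension $N^k\rk c_{X''}^{(k)}$ into
$V^k\ot X'\ot V^k$. On the latter space the left factor has rank
$N^k\rk c_{X'}^{(k)}$. Therefore
$\rk c_X^{(2k)}\le N^k(\rk c_{X'}^{(k)}+\rk c_{X''}^{(k)})$. Divide by
$N^{2k}$ and pass to the limit.
\end{proof}

Given an R-matrix $R$, we make $V$ and $V^*$ crossed spaces by setting
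\begin{equation}\label{str}
c_V=R^{-1},\qquad c_{V^*}=R^\flat .
\end{equation}
The maps $\ev$ and $\coev$ are morphisms by (\ref{slide}), and
$R:V^2\to V^2$ is a morphism by the Yang-Baxter equation. Hence every
map built from $R$, $\ev$ and $\coev$ is a morphism. This applies to
$R^\flat$ and to
$$
S_k:=c_{V^*}^{(k)}:\ V^k\ot V^*\to V^*\ot V^k .
$$

\begin{definition}
The dual dimension of $R$ is the number
$\nu(R)=r(V^*)=\lim N^{-k}\rk S_k$.
\end{definition}

By Lemma \ref{l:add}a, $\nu(R)\le N$, with equality exactly when $R$ is
skew-invertible. We abbreviate $\nu=\nu(R)$ and $\iota=N\nu$.

\begin{lemma}\label{l:ker}
The kernel of $S_k$ has stable rank zero.
\end{lemma}

\begin{proof}
Let $W$ be the image of $S_k$. Since $S_k$ is a morphism onto $W$, the
rank of $c_W^{(l)}$ equals the rank of
$$
(S_k\ot1)\,c^{(l)}_{V^k\ot V^*}
=(S_k\ot1)(1\ot S_l)(c^{(l)}_{V^k}\ot1)
=S_{k+l}\,(c^{(l)}_{V^k}\ot1).
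$$
The last factor is invertible. Thus $r(W)=\nu N^k=r(V^k\ot V^*)$, and
Lemma \ref{l:add}c applies.
\end{proof}

\subsection{Approximation of the dual space by tensor powers}

We now exhibit a regular subspace of $V^*\ot V^k$ which accounts for
almost all of its stable rank. Consider the morphisms
$$
u_k=(1\ot R_k\cdots R_1)(\coev\ot1):\ V^k\to V^*\ot V^{k+1},
\qquad k\ge0 .
$$
Multiplying out the matrix elements in (\ref{flat}), one finds
\begin{equation}\label{Su}
S_k=(1\ot\ev)(u_k\ot1).
\end{equation}
Let $U_k:(V^{k-1})^{\oplus k}\to V^*\ot V^k$ be the morphism with the
components $u_j\ot1$, $0\le j\le k-1$. Denote its image by $Y_k$ and
put $Y_0=0$. The space $Y_k$ is a quotient of a regular space, so it is
regular. By Lemma \ref{l:add},
\begin{equation}\label{Yup}
\dim Y_k=r(Y_k)\le r(V^*\ot V^k)=\nu N^k .
\end{equation}
Since $\dim Y_1=1$, we get $\iota\ge1$.

Next introduce the crossed subspaces
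$$
T_k=u_k^{-1}(Y_k\ot V)\subset V^k,\qquad I_k=S_k(T_k\ot V^*).
$$
From $Y_{k+1}=Y_k\ot V+u_k(V^k)$ we obtain
\begin{equation}\label{rec}
\dim Y_{k+1}=N\dim Y_k+N^k-\dim T_k .
\end{equation}
By (\ref{Su}) we have $I_k\subset Y_k$. Hence both $T_k$ and $I_k$ are
regular. The kernel of $T_k\ot V^*\to I_k$ has stable rank zero by
Lemma \ref{l:ker}. Consequently,
\begin{equation}\label{I}
\nu\dim T_k=r(T_k\ot V^*)=\dim I_k\le\dim Y_k .
\end{equation}

\begin{proposition}\label{p:Y}
For some $k$ with $1\le k\le N^2$ the space $T_k$ is nonzero. The
number $\nu$ is rational. For all $k\ge1$,
\begin{equation}\label{Y}
1-(1-\iota^{-1})^k\le\frac{\dim Y_k}{\nu N^k}\le1 .
\end{equation}
\end{proposition}

\begin{proof}
Put $\eta_k=1-\dim Y_k/(\nu N^k)$ and $\varepsilon_k=1-\dim T_k/N^k$.
Formulas (\ref{Yup}), (\ref{rec}) and (\ref{I}) say that
$$
\eta_0=1,\qquad \eta_{k+1}=\eta_k-\varepsilon_k/\iota,\qquad
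0\le\eta_k\le\varepsilon_k .
$$
Thus $\eta_{k+1}\le(1-\iota^{-1})\eta_k$, which gives (\ref{Y}).
Moreover, $\sum_k\varepsilon_k\le\iota\le N^2$. So the numbers
$\varepsilon_0,\dots,\varepsilon_{N^2}$ cannot all equal $1$, while
$\varepsilon_0=1$. For any $k$ with $T_k\ne0$ we have
$\nu=\dim I_k/\dim T_k$.
\end{proof}

\subsection{The index}

To eliminate $V^*$ altogether we use the mirror image of $U_k$. Let
$$
C_k:V^k\ot V^*\to(V^{k-1})^{\oplus k}
$$
be the morphism with the components $(1\ot\ev)(R_{k-1}\cdots R_i\ot1)$,
$1\le i\le k$.

Consider the operation which transposes a linear map and reverses the
order of the tensor factors. It turns $R$ into an R-matrix $R^\sharp$
on $V^*$, sends the operator $R_i$ on $V^k$ to $R^\sharp_{k-i}$, and
interchanges $\ev$ and $\coev$. Hence it sends $S_k(R)$ to
$S_k(R^\sharp)$, and $C_k(R)$ to $U_k(R^\sharp)$ up to the order of the
components. The first fact gives $\nu(R^\sharp)=\nu$. The second shows
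that $\rk C_k$ obeys the same bounds (\ref{Y}) as $\dim Y_k$. The image
of $C_k$ is regular, and so
\begin{equation}\label{kerC}
r(\ker C_k)=\nu N^k-\rk C_k\le\nu N^k(1-\iota^{-1})^k .
\end{equation}

Now compose the two maps:
$$
V^k\ot(V^{k-1})^{\oplus k}\xrightarrow{\ 1\ot U_k\ }
V^k\ot V^*\ot V^k\xrightarrow{\ C_k\ot1\ }(V^{k-1})^{\oplus k}\ot V^k .
$$
Since $(\ev\ot1)(1\ot\coev)=1$, the block of this composition formed
from the $i$-th component of $C_k$ and from $u_{j-k}$ is
$(R_{j-1}\cdots R_k)(R_{k-1}\cdots R_i)$. So the composition is the
matrix $G_k$ of (\ref{G}). It follows that
$$
\rk G_k=N^k\dim Y_k-\dim Z,\qquad
Z=(V^k\ot Y_k)\cap(\ker C_k\ot V^k).
$$
The crossed space $Z$ lies in the regular space $V^k\ot Y_k$. Hence
$\dim Z=r(Z)\le N^kr(\ker C_k)$. Combining this with (\ref{Y}) and
(\ref{kerC}), we arrive at part i) of the main theorem.

\begin{theorem}\label{t:index}
For every R-matrix, with $\iota=N\nu(R)$, one has
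\begin{equation}\label{est}
\iota\,\bigl(1-2(1-\iota^{-1})^k\bigr)\le\frac{\rk G_k}{N^{2k-1}}
\le\iota .
\end{equation}
Thus $\ind R=N\nu(R)$ is a rational number in $[1,N^2]$, equal to $N^2$
exactly when $R$ is skew-invertible. In particular, the index and
skew-invertibility depend only on the isomorphism classes of the braid
group representations defined by $R$.
\end{theorem}

\subsection{Compatible pairs}

\begin{proposition}\label{p:pair}
Let $\{R,F\}$ be a compatible pair and $R_f=F^{-1}R^{-1}F$. Then
$$
\ind R_f=\ind R^{-1}=\ind R\le\ind F .
$$
If $R$ is skew-invertible, then $R$, $F$ and $R_f$ are strictly
skew-invertible.
\end{proposition}

\begin{proof}
Replace (\ref{str}) by $c_V=F^{-1}$ and $c_{V^*}=F^\flat$. The maps
$\ev$ and $\coev$ are still morphisms, and so is $R$, by (\ref{comp}).
Hence the space $Y_k$ built from $R$ is a regular subspace of
$V^*\ot V^k$ for the new structure too. This gives
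$\dim Y_k\le\nu(F)N^k$, and $\nu(R)\le\nu(F)$ by (\ref{Y}). Applying
this to $\{R,R^{-1}\}$ and $\{R^{-1},R\}$, we get $\nu(R^{-1})=\nu(R)$.

Let $\Delta_F$ and $\Delta_R$ be the operators by which the positive
half twist acts on $V^k$ through $F$ and through $R$. We have
$\Delta_F=B_iF_i$, where $B_i$ is the image of a positive braid in
which the strands $i$ and $i+1$ run parallel to the positions $k-i$ and
$k-i+1$. By (\ref{comp}), $B_iR_i=R_{k-i}B_i$. Therefore
$\Delta_F(R_f)_i=R_{k-i}^{-1}\Delta_F$, and $\Delta_R\Delta_F$
intertwines $(R_f)_i$ with $R_i^{-1}$ for all $i$. By Theorem
\ref{t:index}, $\ind R_f=\ind R^{-1}$.

It remains to show that a skew-invertible R-matrix $R$ is strictly
skew-invertible. We already know that $\bar S=(R^{-1})^\flat$ is
invertible, and the rest of the argument is standard (cf.\ \cite{OP}).
The map $\gamma=(R^\flat)^{-1}\coev$ is a morphism for the structure
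given by $F=R^{-1}$. This means that
$$
(1\ot\bar S)(R\ot1)(v\ot\gamma(1))=\gamma(1)\ot v,\qquad v\in V .
$$
Apply $1\ot(\ev\circ\bar S^{-1})$ to both sides. By (\ref{D}), the left
side becomes $v$, while the right side lies in the image of $D$. So $D$
is surjective.
\end{proof}

\section{Proof of the deformation invariance}\label{s:def}

Let $\cal O$ be a discrete valuation ring with the field of fractions
$\Bbb K$. Let $R$ be an R-matrix over $\Bbb K$ such that the entries of
$R$ and $R^{-1}$ lie in $\cal O$. Denote by $\bar R$ its reduction to
the residue field. The maps $S_k$ have entries in $\cal O$, and ranks
cannot increase under reduction. Thus $\nu(\bar R)\le\nu(R)$.

To prove the opposite inequality, let $V_{\cal O}$ be the $\cal O$-span
of the basis. Consider two lattices in $Y_k$:
$$
Y'=U_k\bigl((V_{\cal O}^{k-1})^{\oplus k}\bigr),\qquad
Y''=Y_k\cap(V_{\cal O}^*\ot V_{\cal O}^k).
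$$
Write $c=c_{Y_k}$. For any crossed space $X$, we denote by $\det c_X$
the determinant of the endomorphism ${\rm flip}\circ c_X$ of $V\ot X$.

The map $c_{V^{k-1}}$ is invertible over $\cal O$, and $U_k$ is a
morphism. Hence $c(V_{\cal O}\ot Y')=Y'\ot V_{\cal O}$, and $\det c$ is
a unit of $\cal O$. On the other hand, $c_{V^*\ot V^k}$ has entries in
$\cal O$, so $c(V_{\cal O}\ot Y'')\subset Y''\ot V_{\cal O}$. The
determinant does not depend on the lattice. Therefore this inclusion
is an equality.

The module $Y''$ is a direct summand of
$V_{\cal O}^*\ot V_{\cal O}^k$. Its reduction is thus a regular crossed
subspace of $\bar V^*\ot\bar V^k$ of dimension $\dim Y_k$. By Lemma
\ref{l:add}, $\dim Y_k\le\nu(\bar R)N^k$. Now (\ref{Y}) gives
$\nu(R)\le\nu(\bar R)$.

Finally, the R-matrices on a complex space $V$ form a closed subvariety
of $GL(V\ot V)$. Any two distinct points of one irreducible component
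lie on an irreducible curve in this variety. The local rings of the
normalized curve are discrete valuation rings with a common field of
fractions. So both points have the same index as the generic point of
the curve. This proves part ii).

\begin{theorem}\label{t:def}
The index is constant on connected components of the variety of
R-matrices. It is also preserved by reduction modulo the maximal ideal
of any discrete valuation ring containing the entries of $R^{\pm1}$.
In particular, the skew-invertible R-matrices form a union of connected
components, on which the matrix $D$ is a regular function.
\end{theorem}

The same idea gives a quantitative statement. Fix a Hermitian metric on
the complex space $V$ and an orthonormal basis.

\begin{proposition}
If $R$ is skew-invertible, then, in the operator norm,
\begin{equation}\label{gap}
|\det R^\flat|^{1/N^2}\ge
\frac{\|R\|}{\bigl(\|R\|\,\|R^{-1}\|\bigr)^{N^2}} .
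\end{equation}
If $R$ is also unitary, then $R^\flat$ is unitary.
\end{proposition}

\begin{proof}
For a nonzero crossed space put $\delta(X)=|\det c_X|^{1/(N\dim X)}$.
This number depends only on the isomorphism class of $X$ and is
multiplicative on tensor products. Choose $k\le N^2$ with $T_k\ne0$.
Since $S_k$ is invertible, $T_k\ot V^*\cong I_k$. Hence
$\delta(V^*)=\delta(I_k)/\delta(T_k)$.

The norms of $c_X$ and $c_X^{-1}$ do not increase on passing to crossed
subspaces and quotients with the induced metrics. The space $T_k$ lies
in $V^k$, and $I_k$ is a subquotient of $(V^{k-1})^{\oplus k}$.
Therefore $\delta(T_k)\le\|R^{-1}\|^k$ and
$\delta(I_k)\ge\|R\|^{1-k}$. As $\|R\|\,\|R^{-1}\|\ge1$, this proves
(\ref{gap}).

If $R$ is unitary, the product of the $N^2$ singular values of
$R^\flat$ is at least $1$. The sum of their squares is
$\sum|R_{ij}^{kl}|^2=N^2$. By the inequality of the means, all of them
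equal $1$.
\end{proof}

\section{Proof of the index formula for Hecke symmetries}\label{s:hecke}

We return to the setting of section \ref{s:P}. The estimate (\ref{est})
does not involve $N$ except through the index. So it will be enough to
compute the index for symmetries with integer parameters $x_i,y_j$, and
then to argue by continuity.

Fix $m,n$ and write $z=(z_1,\dots,z_{m+n})=(x|y)$ and
$z^{-1}=(x^{-1}|y^{-1})$. Fix also $\lambda\vdash d$, $d\ge1$, with
$\lambda_{m+1}\le n$, and a primitive idempotent
$E\in{\cal H}_d(q)$ of shape $\lambda$. For a Hecke symmetry of the
$GL(m|n)$ type, the space $X=EV^d$ has dimension $s_\lambda(z)>0$. The
positive braid which exchanges two groups of $d$ strands commutes with
$E\ot E$. It therefore restricts to an R-matrix $R_\lambda$ on $X$, and
$R_{(1)}=R$. Our aim is the formula
\begin{equation}\label{nu}
\nu(R_\lambda)=s_\lambda(z^{-1}).
\end{equation}

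\subsection{Symmetries with integer parameters}

Let the $z_b$ be positive integers, and let $V=\bigoplus_bA_b$ with
$\dim A_b=z_b$. Put $h_b=q$ for $b\le m$ and $h_b=-q^{-1}$ for $b>m$.
For $v\in A_a$ and $w\in A_b$ set
\begin{equation}\label{model}
R(v\ot w)=
\begin{cases}
h_a\,v\ot w, & a=b,\\
w\ot v+(q-q^{-1})\,v\ot w, & a<b,\\
w\ot v, & a>b .
\end{cases}
\end{equation}
This is the Hecke sum \cite{G,MM} of scalar Hecke symmetries, so it is
a Hecke symmetry. For $q=1$ such sums are the normal forms of
\cite{LPW}. The exterior algebra of $R$ is a twisted tensor product of
the exterior algebras of the summands. Their Poincar\'e series are
$1+z_bt$ for $b\le m$ and $(1-z_bt)^{-1}$ for $b>m$. Thus $R$ has the
parameters $z$.

Let $R^0$ be the symmetry (\ref{model}) with all $z_b=1$. It acts on a
space $W$ with a basis $w_1,\dots,w_{m+n}$. For a weight
$\mu=(\mu_1,\dots,\mu_{m+n})$ with non-negative integer components put
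$$
A^\mu=\bigotimes_bA_b^{\ot\mu_b},\qquad z^\mu=\dim A^\mu,\qquad
\hgt\mu=\sum_bb\mu_b .
$$
Sort the tensor factors of each $A_{b_1}\ot\dots\ot A_{b_p}$ by their
labels, keeping the order of factors with equal labels. This identifies
$$
V^p=\bigoplus_\mu(W^p)_\mu\ot A^\mu ,
$$
where $(W^p)_\mu$ is the weight space. Under this identification $R_i$
becomes $R^0_i\ot1$. Hence
$$
X=\bigoplus_\mu X_\mu,\qquad X_\mu=K_\mu\ot A^\mu,\qquad
K_\mu=E(W^d)_\mu .
$$
The spaces $K_\mu$ do not depend on $z$. Comparing dimensions for all
integer $z$, we get the polynomial identity
$s_\lambda(z)=\sum_\mu\dim K_\mu\,z^\mu$.

By (\ref{model}), $R^0(w_a\ot w_b)$ is a nonzero multiple of
$w_b\ot w_a$, plus possibly a term whose right factor has a label
greater than $a$. Consequently $R_\lambda$ maps $X_\mu\ot X_\tau$ into
the sum of $X_\tau\ot X_\mu$ and the spaces $X\ot X_{\mu'}$ with
$\hgt\mu'>\hgt\mu$. Up to the nonzero factor
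$\prod h_b^{\mu_b\tau_b}$, its component in $X_\tau\ot X_\mu$ is the
tensor product of the flip $K_\mu\ot K_\tau\to K_\tau\ot K_\mu$ and the
identity maps
\begin{equation}\label{idmap}
A_b^{\ot\mu_b}\ot A_b^{\ot\tau_b}=A_b^{\ot\tau_b}\ot A_b^{\ot\mu_b}.
\end{equation}

Now apply section \ref{s:dual} to $R_\lambda$, with $X$ in the role of
$V$. By the triangularity just described, the spaces
$\bigoplus_{\hgt\mu\le s}X_\mu^*$ are crossed subspaces of $X^*$. The
successive quotients are direct sums of crossed spaces $X_\mu^*$. Let us
compute $r(X_\mu^*)$ when $X_\mu\ne0$.

The map $c^{(k)}_{X_\mu^*}$ respects the decomposition of $X^k$ into
the summands $Q=X_{\tau^1}\ot\dots\ot X_{\tau^k}$. On such a summand it
is a nonzero multiple of the tensor product of a flip and the partial
transposes of the maps (\ref{idmap}), with
$\tau=\tau^1+\dots+\tau^k$. Suppose that $\tau_b\ge\mu_b$ for all $b$.
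Then the partial transpose of (\ref{idmap}) contracts the last $\mu_b$
factors of $A_b^{\ot\tau_b}$ with $(A_b^{\ot\mu_b})^*$, and tensors the
result with a fixed nonzero vector. Its rank is
$z_b^{\tau_b-\mu_b}$. So the summand $Q$ contributes
$\dim Q\cdot\dim K_\mu\,z^{-\mu}$ to the rank of $c^{(k)}_{X_\mu^*}$.

The assumption on $\tau$ holds as soon as one of the $\tau^t$ equals
$\mu$. The remaining summands have total dimension
$(\dim X-\dim X_\mu)^k=o((\dim X)^k)$. It follows that
$r(X_\mu^*)=\dim K_\mu\,z^{-\mu}$. Summing over $\mu$ by Lemma
\ref{l:add}c, we obtain (\ref{nu}) for the symmetries (\ref{model}).

\subsection{The general case}

For any Hecke symmetry, extend the blocks of $G_k(R_\lambda)$ by zero
from $X^{2k-1}$ to $V^{d(2k-1)}$, using the idempotent
$E^{\ot(2k-1)}$. The result is the image of a $k\times k$ matrix over
${\cal H}_{d(2k-1)}(q)$ which does not depend on $R$. Let $g_\kappa$ be
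the rank of this matrix in the simple module labelled by $\kappa$.
By fact 2 of section \ref{s:P},
$$
\frac{\rk G_k(R_\lambda)}{(\dim X)^{2k-1}}=f_k(z),\qquad
f_k(z):=\frac{\sum_{\kappa\vdash d(2k-1)}g_\kappa\,s_\kappa(z)}
{s_\lambda(z)^{2k-1}} .
$$
Put $g(z)=s_\lambda(z)s_\lambda(z^{-1})$. The functions $f_k$ and $g$
are continuous and homogeneous of degree zero on the positive orthant.
Applying (\ref{est}) to the R-matrices $R_\lambda$ obtained from
(\ref{model}), we find that
$$
g(z)\bigl(1-2(1-g(z)^{-1})^k\bigr)\le f_k(z)\le g(z)
$$
at all positive integer points. By homogeneity these inequalities hold
at positive rational points, and by continuity at all positive real
points. In the same way $g(z)\ge1$ everywhere. Hence $f_k(z)\to g(z)$
on the whole orthant.

Thus $\ind R_\lambda=s_\lambda(z)s_\lambda(z^{-1})$ for every Hecke
symmetry with the parameters $z$, which proves (\ref{nu}). The case
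$\lambda=(1)$ is part iii) of the main theorem.

The dual dimension never exceeds the dimension. So (\ref{nu}) also
gives
\begin{equation}\label{ineq}
s_\lambda(x^{-1}|y^{-1})\le s_\lambda(x|y)\qquad
\mbox{for all partitions }\lambda .
\end{equation}
Take $\lambda=\Lambda(r,s)$ and use (\ref{BR}). With
$\alpha=\prod x_i$ and $\beta=\prod y_j$, we obtain
\begin{equation}\label{ineq2}
e_{m-r}(x)\,e_{n-s}(y)\le\alpha^{n+1}\beta^{m+1}\,e_r(x)\,e_s(y).
\end{equation}
These inequalities lead to the criterion announced in the introduction.

\begin{theorem}\label{t:hecke}
For a Hecke symmetry of the $GL(m|n)$ type with the Poincar\'e series
(\ref{P}), the following conditions are equivalent:
\begin{itemize}
\item[a)] $R$ is skew-invertible;
\item[b)] $\sum x_i^{-1}+\sum y_j^{-1}=N$;
\item[c)] the Poincar\'e series is reciprocal;
\item[d)] $\prod x_i=\prod y_j=1$.
\end{itemize}
They hold whenever $N=m+n$.
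\end{theorem}

\begin{proof}
The left side of b) is $\nu(R)$, so a) and b) are equivalent. By fact 4
of section \ref{s:P}, a) implies c). Clearly c) implies b) and d).

Suppose that d) holds. Then (\ref{ineq2}) with $s=0$ gives
$e_{m-r}(x)\le e_r(x)$ for all $r$. Replacing $r$ by $m-r$, we get
equality. The same argument with $r=0$ applies to $y$. So d) implies c).

By fact 1, $\alpha$ and $\beta$ are positive integers. If $N=m+n$, the
inequality of the means gives $\alpha\beta\le1$, and d) follows.
\end{proof}

The theorem also restricts the possible Poincar\'e series. For example,
the function $(1+5t+6t^2+t^3)/(1-t)$ has integer coefficients, negative
zeros and a positive pole. It satisfies d) but not c), so it is not the
Poincar\'e series of any Hecke symmetry, skew-invertible or not.

Together with Proposition \ref{p:pair}, Theorem \ref{t:hecke}
determines exactly when the hypotheses of \cite{GPS1} are met.

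\begin{corollary}
Let $\{R,F\}$ be a compatible pair in which $R$ is a Hecke symmetry of
the $GL(m|n)$ type. The R-matrices $R$, $F$ and $F^{-1}R^{-1}F$ are all
strictly skew-invertible if and only if $\prod x_i=\prod y_j=1$. In
that case, and in particular for $N=m+n$, the Cayley-Hamilton identity
of \cite{GPS1} holds in ${\cal M}(R,F)$ with no further assumption on
$R$ or $F$.
\end{corollary}

\end{document}
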